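\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\thepart}{\Roman{part}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The moduli theorem for planar ends]{A Short Proof of the Moduli Theorem for Minimal Surfaces with Planar Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a compact Riemann surface, a spin structure and a finite set of punctures. Kusner and Schmitt showed that the (possibly periodic) minimal surfaces with embedded planar ends at the punctures are parametrized, up to similarity, by a $2$-plane in a vector space $\cK$ of meromorphic spinors and a point of $S^1\times H^3$. We give a short proof, in which the main step is a division by one quaternion. It identifies the moduli space with $\HH\PP^{m-1}\setminus\C\PP^{m-1}$, where $m=\dim\cK$, and shows that the product must be understood as a twisted one when $m\ge3$.

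The two non-existence theorems which they deduced also have short proofs. Spheres with $2$, $3$, $5$ or $7$ ends are excluded by a Wronskian. Tori with three ends, for which they gave an outline, are excluded by the sign of a Gram determinant of periods.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the spinor representation
\[
X=\re\int\sigma(s_1,s_2),\qquad
\sigma(s_1,s_2)=\bigl(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\bigr),
\]
of a surface in $\R^3$, where $s_1,s_2$ are sections of a square root $S$ of the canonical bundle of a Riemann surface $M$. Following Sullivan, Kusner and Schmitt \cite{KS} developed this representation and applied it to minimal surfaces. Their main general result \cite[Theorems 9 and 10]{KS} says that the minimal surfaces with embedded planar ends at a finite set $P$ come from pairs in one vector space $\cK$. Their similarity classes are parametrized by $\Gr_2(\cK)\times S^1\times H^3$, and all lie in the regular homotopy class given by $S$.

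The first two parts of the paper prove this result (Theorem \ref{main}). The original proof pulls back the spin bundle of $S^2$ by the Gauss map, derives a criterion for planar ends and translates it into spinors. It then constructs the covering $\mathrm{GL}(2,\C)\to\C^*\times\mathrm{SO}(3,\C)$ and identifies a quotient of this group. Regular homotopy is handled by quadratic forms and linking numbers.

We use instead the single fact that similarities act on $\psi=s_1+js_2$ by quaternionic scalars. Dividing $\psi$ by its residue displays an end as a graph. Dividing $\psi$ by its first coordinate gives the normal form $t_1+qt_2$, and $S^1\times H^3$ is just the set $\HH\setminus\C$ of possible values of $q$. Regular homotopies are found on complex lines in the space of pairs.

The third part treats the non-existence theorems \cite[Theorems 13 and 18]{KS}. We do not revisit the Arf invariant or the explicit examples of \cite{KS}.

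The closest earlier work, and the ideas taken from it, are as follows.
\begin{itemize}
\item The quaternionic form of the representation comes from Kamberov, Pedit and Pinkall \cite{KPP,PP}. Other accounts of the representation are \cite{RR,So}.
\item Bohle and Taimanov \cite{BT} use quaternions for tori with planar ends, and obtain the condition at an end from Bryant's criterion \cite{B1} (see also \cite{JM}). Normalizations like ours occur for particular tori in \cite{KS} and \cite{BT}.
\item Spheres with $3$, $5$ or $7$ ends were first excluded by Bryant \cite{B2,B3}. Our Wronskian count is an elementary form of the Pl\"ucker argument in \cite{KS}. The proof of Theorem \ref{skew} adapts an idea of Mumford \cite{Mu}.
\item For three-ended tori, the division into two cases, the use of $\zeta$, and the appeal to Eisenstein series are from \cite{KS}. The final estimate is omitted there, and we know of no later proof.
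\end{itemize}

Besides shortening the arguments, we obtain the following.
\begin{itemize}
\item The moduli space is an $S^1\times H^3$ bundle over $\Gr_2(\cK)$. It is in bijection with the product, as the proof in \cite{KS} shows, but is homeomorphic to it only when $\dim\cK=2$ (Section \ref{moduli}).
\item The skew form of \cite{KS} has the expected kernel for any number of ends (Theorem \ref{skew}).
\item The non-existence of three-ended tori is proved in full (Theorem \ref{tori}). As throughout \cite{KS}, branch points are common zeros of spinors, so they have even order. This convention cannot be dropped (Section \ref{odd}).
\end{itemize}

\part{Spinors and Quaternions}

We first record how similarities act on a pair of spinors. We then construct the pair belonging to a surface by gluing local square roots.

\section{A pair of spinors as a quaternion}

Identify $\C^2$ with $\HH$ by $q=s_1+js_2$, with complex scalars acting on the right. Identify $\R^3$ with $\im\HH$ by $(x_1,x_2,x_3)\mapsto x_1k+x_2j+x_3i$. Multiplying out gives
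\begin{equation}\label{hopf}
qk\bar q=k(\bar s_1^{\,2}-s_2^2)+i\re(2s_1s_2)=\re\sigma(q).
\end{equation}

Let $M$ be a connected Riemann surface with canonical bundle $K$. A \emph{spin structure} is a holomorphic line bundle $S$ together with an isomorphism $S^2\cong K$. Its sections are called \emph{spinors}. A pair of spinors is locally $\psi=q\sqrt{dz}$, with $q$ a quaternion-valued function.

Left multiplication by $a\in\HH^*$ is complex linear, so it acts on pairs. By \eqref{hopf}, if $dX=\re\sigma(\psi)$, then
\begin{equation}\label{action}
\re\sigma(a\psi)=a\,dX\,\bar a .
\end{equation}
The maps $x\mapsto ax\bar a$ make up the group $\R^+\times\mathrm{SO}(3)$. As in \cite{KS}, two surfaces are \emph{similar} if their differentials differ by an element of this group.

\section{The spinor representation}

Write a $\C^3$-valued $(1,0)$-form as
\[
\omega=(\alpha-\beta,\ i(\alpha+\beta),\ 2\gamma).
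\]
It is \emph{null}, meaning $\omega\cdot\omega=0$, exactly when $\alpha\beta=\gamma^2$. If $dX=\re\omega$, then
\begin{equation}\label{coords}
d(x_1-ix_2)=\alpha-\bar\beta,\qquad dx_3=2\re\gamma .
\end{equation}
We say that $\omega$ has \emph{even order} if, in a coordinate centered at any point, $\omega=z^{2\ell}v\,dz$ with $\ell\in\Z$, $v$ smooth and $v(0)\ne0$. For a conformal immersion $X$, the form $\omega=2\partial X$ is null and has this property with $\ell=0$.

\begin{theorem}\label{rep}
A null form $\omega$ of even order equals $\sigma(\psi)$ for a pair $\psi$ of sections of a spin structure $S$. The structure $S$ is unique up to isomorphism, and $\psi$ is unique up to sign. If $\omega$ is meromorphic, so is $\psi$.
\end{theorem}

\begin{proof}
We must solve $s_1^2=\alpha$, $s_2^2=\beta$, $s_1s_2=\gamma$. Near a given point, remove the factor $z^{2\ell}$. Then one of $\alpha,\beta$ is nonzero, say $\alpha$, and the solutions are $\pm(\sqrt\alpha,\gamma/\sqrt\alpha)$.

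So $M$ is covered by coordinate discs on which $\omega=\sigma(q_\mu)\,dz_\mu$, with $q_\mu$ unique up to sign. On overlaps, $q_\mu=q_\nu g_{\mu\nu}$, where $g_{\mu\nu}$ is a holomorphic square root of $dz_\nu/dz_\mu$. The $g_{\mu\nu}$ form a cocycle, since the $q_\mu$ are nonzero off a discrete set. This cocycle defines $S$, and the $q_\mu$ define $\psi$.

Given another solution $(S',\psi')$, choose the signs of the frames $\sqrt{dz_\mu}$ of $S'$ so that $\psi'=q_\mu\sqrt{dz_\mu}$. Then $S'$ has the same cocycle. Within one $S$, two solutions differ by a sign, which is constant because $M$ minus a discrete set is connected.
\end{proof}

For meromorphic $\psi$, the form $\re\sigma(\psi)$ is closed and integrates to a (possibly periodic, branched) minimal surface. This is the only case needed later, but the general integrability condition \cite[Theorem 4]{KS} is equally quick.

\begin{theorem}\label{dirac}
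Let $\psi$ be smooth and nowhere zero. Then $\re\sigma(\psi):TM\to\R^3$ is injective and conformal on each fiber. It is closed if and only if
\[
2\bar\partial(s_1,s_2)=H|\psi|^2(\bar s_2,-\bar s_1)
\]
for a real function $H$, which is then the mean curvature.
\end{theorem}

\begin{proof}
With $z=x+iy$, equation \eqref{hopf} gives
\[
\re\sigma(\psi)=qk\bar q\,dx-qj\bar q\,dy .
\]
The two coefficients are orthogonal and have length $|q|^2$, and the unit normal is $N=-qi\bar q/|q|^2$.

Put $D=q_x+q_yi=2\bar\partial q$. Then $(qk\bar q)_y+(qj\bar q)_x=2\im(Dj\bar q)$. This vanishes exactly when $D=-H|q|^2qj$ with $H$ real, which is the stated equation. In that case $\Delta X=2\im(Dk\bar q)=2H|q|^4N$, so $H$ is the mean curvature.
\end{proof}

(The factor $2$ disappears under the normalization $\partial X=\sigma(\psi)$ used for this equation in \cite{KS}.)

\part{The Moduli Theorem}

From now on $M$ is compact of genus $g$, and $P=\{p_1,\dots,p_n\}$ is a nonempty set of punctures. We characterize planar ends, prove the main theorem, and then show how to compute the space $\cK$ which appears in it.

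\section{Embedded planar ends}

If a minimal surface $X=\re\int\omega$ on $M\setminus P$ has finitely many branch points, is complete, and has finite total curvature, then $\omega$ is meromorphic on $M$ with poles at $P$ \cite[\S9]{Os}. Conversely, a meromorphic null form gives finite total curvature and is complete at its poles. We therefore work with meromorphic $\omega$. Its zeros are the \emph{branch points}.

A pole $p$ is an \emph{embedded planar end} if, on some punctured neighborhood of $p$, the map $X$ is a single-valued embedding asymptotic to a plane.

\begin{lemma}\label{ends}
A pole $p$ is an embedded planar end if and only if, near $p$,
\[
\omega=\sigma(\psi),\qquad \psi=\bigl(A/z+O(z)\bigr)\sqrt{dz},\qquad A\in\HH^*.
\]
\end{lemma}

\begin{proof}
By \eqref{action}, both conditions are invariant under similarities. Put $w=x_1-ix_2$.

Given such a $\psi$, divide it by $A$. Then $\alpha=(z^{-2}+O(1))\,dz$, while $\beta$ and $\gamma$ are holomorphic. By \eqref{coords}, both $w+1/z$ and $x_3$ are smooth at $p$. Hence $1/w$ is a smooth coordinate at $p$, and the end is a graph whose height has a limit.

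Conversely, make the asymptotic plane horizontal. The harmonic function $x_3$ is bounded, so $\gamma$ is holomorphic. Since $\alpha\beta=\gamma^2$, exactly one of $\alpha,\beta$ has a pole, and after a half-turn we may take it to be $\alpha$. As $w$ is single-valued, $\alpha$ has no residue. Thus $w=z^{-\ell}f$, with $\ell\ge1$, $f$ smooth and $f(0)\neq0$. In the smooth coordinate $\xi=zf^{-1/\ell}$ we have $w=\xi^{-\ell}$.

If $\ell>1$, the function $x_3(e^{2\pi i/\ell}\xi)-x_3(\xi)$ has mean zero on each small circle about $0$. It therefore vanishes somewhere on that circle, which gives a double point. So $\ell=1$, and $\psi=(\sqrt\alpha,\gamma/\sqrt\alpha)$ has the required form.
\end{proof}

\section{The moduli space}\label{moduli}

Fix a spin structure $S$. Let $\cF=H^0(M,S(P))$ be the space of meromorphic spinors with at most simple poles, all in $P$. In a coordinate $z$ centered at $p_\nu$, write $s\in\cF$ as
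\[
s=\bigl(a_\nu(s)/z+b_\nu(s)+O(z)\bigr)\sqrt{dz}.
\]
This defines linear maps $a,b:\cF\to\C^n$. Set
\[
\cH=\ker a=H^0(M,S),\qquad \cK=\ker b,\qquad m=\dim\cK .
\]
The condition $b_\nu(s)=0$ does not depend on the coordinate. It says that $s^2$ has no residue if $s$ has a pole at $p_\nu$, and that $s(p_\nu)=0$ otherwise.

Consider the non-flat, possibly periodic minimal surfaces $\re\int\sigma(\psi)$, where $\psi$ is a pair of meromorphic sections of $S$ with no poles outside $P$. Let $\cM$ be the set of similarity classes of those for which each $p_\nu$ is an embedded planar end or a branch point. The second alternative is the degeneration of an end. It is included, tacitly, in the parameter space of \cite{KS}, and part (ii) below says exactly when it occurs.

\begin{theorem}\label{main}
The surfaces in $\cM$ are those given by linearly independent $s_1,s_2\in\cK$. If $m\ge2$, the following hold.
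\begin{enumerate}
\item[(i)] $\cM=\HH\PP^{m-1}\setminus\C\PP^{m-1}$, a manifold of real dimension $4(m-1)$.
\item[(ii)] The map $\psi\mapsto E=\operatorname{span}(s_1,s_2)$ makes $\cM$ a fiber bundle over $\Gr_2(\cK)$ with fiber $S^1\times H^3$. A choice of basis in each $E$ gives a bijection
\[
\cM\cong\Gr_2(\cK)\times S^1\times H^3 .
\]
The point $p_\nu$ is an end exactly when some element of $E$ has a pole there.
\item[(iii)] Any two unbranched surfaces in $\cM$ with ends at all points of $P$ are regularly homotopic through such (possibly periodic) surfaces. If such a surface has no periods, it is regularly homotopic to every conformal immersion of $M\setminus P$ with spin structure $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{ends}, the condition at the punctures says that $\psi$ lies in $V=\cK\oplus j\cK$. It also shows that $p_\nu$ is an end exactly when $\psi$ has a pole there. By \eqref{coords}, a surface is flat exactly when, after a rotation, $s_2=0$. This happens exactly when $s_1,s_2$ are dependent.

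(i) The space $V$ is a left vector space over $\HH$, and a complex basis of $\cK$ is a quaternionic basis of $V$. By \eqref{action} and the uniqueness in Theorem \ref{rep}, two pairs give similar surfaces exactly when they differ by a factor in $\HH^*$. So the similarity classes form $\PP(V)=\HH\PP^{m-1}$, and the flat ones form $\PP(\cK)=\C\PP^{m-1}$.

(ii) Multiplication by $\HH^*$ does not change $E$. Let $t_1,t_2$ be a basis of $E$. The pairs spanning $E$ are $q_1t_1+q_2t_2$, where $q_1,q_2\in\HH$ are independent over $\C$. Dividing on the left by $q_1$, we find that each class has exactly one representative
\[
\psi=t_1+qt_2,\qquad q\in\HH\setminus\C .
\]
Write $q=c+jre^{i\theta}$ with $c\in\C$ and $r>0$. Then $e^{i\theta}$ ranges over $S^1$, and $(c,r)$ ranges over the upper half-space $H^3$. Locally on $\Gr_2(\cK)$ the basis can be chosen smoothly, and this trivializes the bundle.

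(iii) The surfaces in question come from the $\psi\in V$ that vanish nowhere as sections of $S(P)\oplus S(P)$. Such a pair is automatically independent, since otherwise $S(P)$ would be trivial and $m\le1$.

Given two of them, consider $(1-t)\psi_0+t\psi_1$ for $t\in\C$. At a given point of $M$ this vanishes for at most one $t$, and only if $\det(\psi_0,\psi_1)$ vanishes there. If the determinant vanishes identically, then $\psi_1/\psi_0$ is holomorphic on $M$, hence constant. In either case only finitely many $t$ give a zero. A path from $0$ to $1$ avoiding them is the required homotopy.

For the last statement, any two nowhere zero sections of $S\oplus S$ over $M\setminus P$ are homotopic through such sections. This is general position, since the bundle has real rank $4$ and $(M\setminus P)\times[0,1]$ has dimension $3$. Applying $\re\sigma$ joins the two differentials through fiberwise injective bundle maps. By the Smale--Hirsch theorem \cite{Hi}, immersions of a surface in $\R^3$ whose differentials can be so joined are regularly homotopic.
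\end{proof}

Since $\HH\setminus\C=\C\times\C^*$, the product in (ii) is the complex manifold of dimension $2(m-1)$ named in \cite{KS}. For $m=2$ the bijection is a diffeomorphism.

For $m\ge3$ no homeomorphism exists. Indeed $\C\PP^{m-1}$ then has codimension at least $4$ in $\HH\PP^{m-1}$, so $\cM$ is simply connected, whereas the product has fundamental group $\Z$. This case does occur. On a torus punctured at its four $2$-torsion points, with $S$ trivial, the three functions $\wp'/(\wp-e_\nu)$ are odd about every puncture and so lie in $\cK$.

\section{The skew form}

The residue theorem for the $1$-form $st$ gives
\begin{equation}\label{residue}
a(s)\cdot b(t)+b(s)\cdot a(t)=0\qquad(s,t\in\cF).
\end{equation}
Hence $\Omega(s,t)=b(s)\cdot a(t)$ is skew-symmetric. This is the form of \cite{KS}, written in coordinates.

\begin{theorem}\label{skew}
The kernel of $\Omega$ is $\cK+\cH$. If $n\ge g$, then the sum is direct, $\dim\cF=n$, and $m+\dim\cH\equiv n\pmod 2$.
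\end{theorem}

\begin{proof}
The map $(a,b):\cF\to\C^{2n}$ has kernel $\cK\cap\cH=H^0(M,S(-P))$. By Riemann--Roch, $h^0(S(P))-h^0(S(-P))=n$, so its image $L$ has dimension $n$. This image is isotropic for the nondegenerate form in \eqref{residue}, and therefore $L=L^\perp$.

Now $s\in\ker\Omega$ says that $(0,b(s))\in L^\perp=L$. Equivalently, $b(s)=b(h)$ for some $h\in\cH$, that is, $s\in\cK+\cH$.

If $n\ge g$, then $S(-P)$ has negative degree and no sections. The remaining claims follow, since a skew form has even rank.
\end{proof}

\part{Non-existence Theorems}

Let $X$ be a non-flat minimal surface on $M\setminus P$ with embedded planar ends at $P$, whose branch points, if any, have even order. By Lemma \ref{ends} and Theorems \ref{rep} and \ref{main}, it comes from independent $s_1,s_2\in\cK$ for some spin structure. In particular $m\ge2$. We apply this first to spheres and then to tori.

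\section{Spheres with few ends}

\begin{theorem}
If $M$ is a sphere, then $m\equiv n\pmod2$ and $m^2\le n$. Hence such an $X$ cannot have $1$, $2$, $3$, $5$ or $7$ ends.
\end{theorem}

\begin{proof}
Since $\cH=0$, Theorem \ref{skew} gives the parity. We may assume $m\ge1$ and $\infty\notin P$. The elements of $\cF$ are $f(z)\sqrt{dz}/\prod(z-p_\nu)$, with $f$ a polynomial of degree less than $n$. Let $W\not\equiv0$ be the Wronskian of the $m$-dimensional space of those $f$ which give elements of $\cK$.

Using a basis with distinct degrees,
\[
\deg W\le(n-1)+\dots+(n-m)-\tbinom m2=m(n-m).
\]
No $f$ in this space has a simple zero at $p_\nu$. So, using a basis with distinct orders at $p_\nu$,
\[
\operatorname{ord}_{p_\nu}W\ge(0+2+3+\dots+m)-\tbinom m2=m-1 .
\]
Thus $n(m-1)\le m(n-m)$, which is $m^2\le n$. With $m\ge2$ this gives $n\ge4$. If $n$ is odd, then $m\ge3$ and $n\ge9$.
\end{proof}

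Examples with all the remaining numbers of ends are in \cite{Ku,He}.

\section{Tori with three ends}

The notation for elliptic functions is explained in the Appendix.

\begin{theorem}\label{tori}
If $M=\C/\Lambda$ is a torus and $n=3$, no such $X$ is free of periods.
\end{theorem}

\begin{proof}
By Theorem \ref{skew}, $\cK\oplus\cH$ has odd dimension and lies in the $3$-dimensional space $\cF$. Since $m\ge2$, we have $\cF=\cK\oplus\cH$.

Suppose the degree zero bundle $S$ is nontrivial. Then $\cH=0$ and $\cF=\cK$. A nonzero section of $S(p_1)$, which exists by Riemann--Roch, must then vanish at $p_2$ and $p_3$. This is impossible in degree one.

So $S$ is trivialized by $\sqrt{du}$. Spinors are elliptic functions, $\cH$ consists of the constants, and $m=2$. Lift the punctures to $\C$ and, with indices modulo $3$, put
\[
d_\nu=p_{\nu+1}-p_{\nu+2},\qquad \wp_\nu=\wp(d_\nu),\qquad
t_\nu=\zeta(u-p_{\nu+1})-\zeta(u-p_{\nu+2})+\zeta(d_\nu).
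\]
Each $t_\nu$ lies in $\cF=\cK\oplus\C$ and has no constant term at $p_{\nu+1}$, so it lies in $\cK$. The sum $t_1+t_2+t_3$ has no poles, so it lies in $\cK\cap\cH=0$. The functions $t_1,t_2$ have different poles and form a basis of $\cK$.

By \eqref{FS},
\[
t_\nu^2=\wp(u-p_{\nu+1})+\wp(u-p_{\nu+2})+\wp_\nu .
\]
Since $t_\nu(p_\nu)=0$, this gives $\sum\wp_\nu=0$. Comparing coefficients in \eqref{line} then gives $\mu=0$ and $\sum_{\nu<\nu'}\wp_\nu\wp_{\nu'}=-g_2/4$.

Fix a closed curve avoiding $P$, in the class $\lambda\in\Lambda$. Integration of $st\,du$ along it is a symmetric bilinear form on $\cK$. Its value on $(t_\nu,t_\nu)$ is $I_\nu=\wp_\nu\lambda-2\eta(\lambda)$. Because $t_1+t_2=-t_3$, its Gram determinant in the basis $t_1,t_2$ is
\[
I_1I_2-\tfrac14(I_3-I_1-I_2)^2
=\sum_{\nu<\nu'}I_\nu I_{\nu'}-\tfrac14\Bigl(\sum I_\nu\Bigr)^2
=3\Bigl(\eta(\lambda)^2-\frac{g_2}{12}\lambda^2\Bigr).
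\]

If $X$ has no periods, then \eqref{coords} shows that $\int s_1^2$ and $\int s_2^2$ are conjugate and that $\int s_1s_2$ is imaginary. So the Gram determinant in the basis $s_1,s_2$ is
\[
\Bigl|\int s_1^2\Bigr|^2+\Bigl|\int s_1s_2\Bigr|^2\ge0 .
\]
The two determinants differ by a nonzero factor independent of $\lambda$. This contradicts Lemma \ref{lattice} below.
\end{proof}

\begin{lemma}\label{lattice}
For no lattice $\Lambda$ and no $c\in\C^*$ is $c\bigl(\eta(\lambda)^2-g_2\lambda^2/12\bigr)$ real and nonnegative for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose otherwise. After rescaling, $\Lambda=\Z+\tau\Z$ with $\im\tau\ge\sqrt3/2$. Put $B=3/(\pi\im\tau)$ and $A=E_2-B$. By \eqref{eis},
\[
\eta(\lambda)=\frac{\pi^2}3(A\lambda+B\bar\lambda),\qquad \frac{g_2}{12}=\frac{\pi^4}9E_4 .
\]
The hypothesis extends to all $\lambda\in\C$ by homogeneity and continuity. Taking $\lambda=e^{i\theta}$, we get
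\[
c(A^2-E_4)e^{2i\theta}+2cAB+cB^2e^{-2i\theta}\ge0\quad\text{for all }\theta .
\]
Since this function is real, its outer coefficients are conjugate. Since it is nonnegative, its mean is at least twice their modulus. Thus
\begin{equation}\label{two}
|A^2-E_4|=B^2,\qquad |A|\ge B .
\end{equation}

Let $r=|e^{2\pi i\tau}|=e^{-6/B}$, so that $r\le e^{-\pi\sqrt3}<1/230$. The divisor sums satisfy $\sigma_1(\ell)\le\ell^2\le4^{\ell-1}$ and $\sigma_3(\ell)\le\ell^4\le16^{\ell-1}$. Hence
\[
|E_2-1|\le\frac{24r}{1-4r}<\frac19,\qquad |E_4-1|\le\frac{240r}{1-16r}<260\,r .
\]
The inequality in \eqref{two} now gives $B\le|1-B|+1/9$, so $B\le5/9$.

On this range $e^{-6/B}/B$ is increasing, so $260r/B\le468e^{-10.8}<1/10$. Thus $E_2$ and $E_4$ are both within $B/10$ of $1$. The equation in \eqref{two} then gives
\[
B^2\ge|E_4|-|A|^2\ge1-0.1B-(1-0.9B)^2=1.7B-0.81B^2 .
\]
So $B\ge170/181$, which contradicts $B\le5/9$.
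\end{proof}

The two linear factors of $\eta(\lambda)^2-g_2\lambda^2/12$ also appear in work of Chen and Lin \cite{CL} on a different problem. Their results are not used here.

\section{Branch points of odd order}\label{odd}

Theorem \ref{tori} fails if simple branch points are allowed. Take the hexagonal lattice with $(\wp')^2=4(\wp^3-1)$. For $\rho\in\C^*$, consider the null form with
\[
(\alpha,\gamma,\beta)=(1,\ \rho\wp,\ \rho^2\wp^2)\,\frac{\wp\,du}{\wp^3-1}.
\]
It has double poles at the three half-periods, simple zeros at the two zeros of $\wp$, and no other zeros or poles. Differentiating $\wp^2/\wp'$, $1/\wp'$ and $\wp/\wp'$ shows that, modulo exact forms,
\[
\alpha\equiv\tfrac13\wp\,du,\qquad\gamma\equiv0,\qquad\beta\equiv\tfrac23\rho^2\,du .
\]
In particular there are no residues, and Lemma \ref{ends} shows that the three ends are embedded and planar.

Hexagonal symmetry and Legendre's relation give $\eta(\lambda)=\kappa\bar\lambda$ with $\kappa\ne0$. By \eqref{coords}, all periods vanish when $\bar\rho^{\,2}=-\kappa/2$. The resulting torus is not flat, since its Gauss map is $\rho\wp$.

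\appendix
\section{Elliptic functions}

We use the following classical facts (see \cite[Chapter XX]{WW} and \cite{La}). The Weierstrass functions of $\Lambda$ satisfy
\[
(\wp')^2=4\wp^3-g_2\wp-g_3=4\prod(\wp-e_\nu),\qquad \zeta'=-\wp .
\]
The function $\zeta$ is odd, with principal part $1/u$ at $0$. For $\lambda\in\Lambda$, the constant $\eta(\lambda)=\zeta(u+\lambda)-\zeta(u)$ is additive in $\lambda$.

Suppose $d_1+d_2+d_3=0$, with no $d_\nu$ in $\Lambda$. Then
\begin{equation}\label{FS}
\bigl(\zeta(d_1)+\zeta(d_2)+\zeta(d_3)\bigr)^2=\wp(d_1)+\wp(d_2)+\wp(d_3).
\end{equation}
Moreover, the $d_\nu$ are the zeros, with multiplicity, of some function $\wp'-\mu\wp-\mu'$. Multiplying this function by its reflection under $u\mapsto-u$ gives the polynomial identity
\begin{equation}\label{line}
4x^3-g_2x-g_3-(\mu x+\mu')^2=4\prod\bigl(x-\wp(d_\nu)\bigr).
\end{equation}

For $\Lambda=\Z+\tau\Z$ with $\im\tau>0$,
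\begin{equation}\label{eis}
\eta(1)=\frac{\pi^2}3E_2,\qquad g_2=\frac{4\pi^4}3E_4,\qquad \tau\eta(1)-\eta(\tau)=2\pi i .
\end{equation}
The last of these is Legendre's relation. With $\sigma_h(\ell)=\sum_{d\mid\ell}d^h$, the Eisenstein series are
\[
E_2=1-24\sum_{\ell\ge1}\sigma_1(\ell)e^{2\pi i\ell\tau},\qquad
E_4=1+240\sum_{\ell\ge1}\sigma_3(\ell)e^{2\pi i\ell\tau}.
\]

\end{document}
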